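\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{thm}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Ker{\operatorname{Ker}}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\ch{\operatorname{ch}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\coh{\operatorname{\mathsf{coh}}}
\def\add{\operatorname{\mathsf{add}}}
\def\res{\operatorname{\mathsf{res}}}
\def\Spec{\operatorname{\mathsf{Spec}}}
\def\Supp{\operatorname{\mathsf{Supp}}}
\def\Ass{\operatorname{\mathsf{Ass}}}
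\def\s{\operatorname{\mathsf{S}}}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\F{\mathcal F}
\def\LL{\mathcal L}
\def\V{\mathbb V}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\ep{\varepsilon}
\begin{document}
\title[Resolving subcategories and tensor products]{Resolving subcategories closed under tensor products over a Noetherian ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be a commutative Noetherian ring.
We classify the subcategories of finitely generated $R$-modules that are closed under direct summands, extensions, kernels of epimorphisms and tensor products.
It follows that a resolving subcategory closed under tensor products is closed under transposes, which answers a question of Takahashi.
We also show that no fixed number of tensor factors generates such subcategories: for every $m$ there is a nonfree module over an Artinian Gorenstein local ring whose $m$-th derived tensor power is concentrated in degree zero.
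In particular, not every ring is Tor-persistent.
\end{abstract}
\maketitle

\section{Introduction}

Over a Cohen-Macaulay local ring, Takahashi \cite[Theorem 1.1]{T} classified the resolving subcategories closed under both tensor products and transposes, and asked whether the second condition follows from the first \cite[Question 4.8]{T}.
It does, and the assumptions on the ring can be removed as well.
The following is part of Theorem \ref{main}.

\begin{thm}\label{A}
Let $R$ be any commutative Noetherian ring.
The nonfree locus defines a one-to-one correspondence between:
\begin{itemize}
\item
the resolving subcategories of $\mod R$ closed under tensor products,
\item
the specialization-closed sets of prime ideals $\p$ at which $R_\p$ is not a field.
\end{itemize}
\end{thm}

We deduce this from Theorem \ref{class}, in which the subcategory is not even required to contain $R$, so that the Serre subcategories classified by Gabriel \cite{G} are covered too.
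The closest results after \cite{T} are the classifications of dominant resolving subcategories by Dao and Takahashi \cite{DT} and Takahashi \cite{T2}.
There the subcategory is assumed to contain, locally, a syzygy of each residue field, whereas here the residue fields have to be produced.
Subcategories closed under tensoring with \emph{all} modules are studied in \cite{IMST}.

Let $M$ be a nonfree module over an Artinian local ring $R$, and let $\res M$ be the smallest resolving subcategory containing it.
By Theorem \ref{A}, repeatedly taking tensor products and resolving closures leads from $\res M$ to all of $\mod R$.
One would like products of two modules in $\res M$, or of some fixed number of them, to be enough.
Our second result, proved in Section \ref{sec6}, shows that they are not.

\begin{thm}\label{B}
For each $m\ge2$ there exist an Artinian Gorenstein local $\C$-algebra $R$ and a nonfree $R$-module $M$ such that:
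\begin{enumerate}[\rm(1)]
\item
$\Tor_i^R(M,M^{\otimes j})=0$ for all $i>0$ and all $1\le j<m$;
\item
the smallest resolving subcategory containing $X_1\otimes\cdots\otimes X_m$ for all $X_1,\dots,X_m\in\res M$ does not contain the residue field.
\end{enumerate}
\end{thm}

A ring is \emph{Tor-persistent} if $\Tor_i(M,M)=0$ for $i\gg0$ forces $M$ to have finite projective dimension.
Following a remark of \c{S}ega, Avramov, Iyengar, Nasseh and Sather-Wagstaff \cite{AINS} asked whether every commutative Noetherian ring is Tor-persistent.
This is known for complete intersections, Golod rings and rings of small codepth (see \cite{AINS}), and for local rings with $\m^3=0$ \cite{LMS}.
The case $m=2$ of Theorem \ref{B} answers the question in the negative.
The rings are obtained by a general position argument in Section \ref{sec5}; we do not have explicit equations for them.

\section{Preliminaries}\label{sec2}

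This section fixes the terminology and introduces the subcategories that appear in the classification.

\begin{conv}
Rings are commutative and Noetherian, modules are finitely generated, and $\mod R$ is the category of $R$-modules.
Subcategories are full, closed under isomorphisms, and contain $0$.
For a subcategory $\X$ and a prime ideal $\p$ we put $\X_\p=\{X_\p\mid X\in\X\}$ and $\kappa(\p)=R_\p/\p R_\p$.
We write $\add$ for closure under finite direct sums and direct summands, and $\Ass\X$ for the union of the sets $\Ass X$ with $X\in\X$.
The formula $\Ass\Hom(M,N)=\Supp M\cap\Ass N$ is used without comment.
\end{conv}

\begin{dfn}
\begin{enumerate}[(1)]
\item
A subcategory of $\mod R$ is \emph{weakly resolving} if it is closed under direct summands, extensions and kernels of epimorphisms.
It is \emph{resolving} if it also contains $R$.
\item
As in \cite{T}, $\V(\X)$ is the set of primes at which some module in $\X$ is nonfree, $\V^{-1}(\Phi)$ consists of the modules that are free at all primes outside $\Phi$, and $\s(R)$ is the set of primes $\p$ for which $R_\p$ is not a field.
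\item
A subset $A$ of $\Ass R$ is \emph{generization-closed} if it contains each associated prime of $R$ that is contained in a member of $A$.
We then put $I_A=\Ker(R\to\prod_{\p\in A}R_\p)$.
For a specialization-closed subset $\Phi$ of $\Spec R$ we set
$$
\F(\Phi,A)=\{M\in\mod R\mid M_\p\text{ is a free $(R/I_A)_\p$-module for all }\p\notin\Phi\}.
$$
\end{enumerate}
\end{dfn}

\begin{lem}\label{basic}
Let $\Phi$ and $A$ be as above.
\begin{enumerate}[\rm(1)]
\item
One has $(I_A)_\p=0$ for $\p\in A$, and $\Ass R/I_A=A$.
\item
$\F(\Phi,A)$ is weakly resolving and closed under tensor products.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first assertion is clear, and gives $A\subseteq\Ass R/I_A$.
The embedding of $R/I_A$ in $\prod_{\p\in A}R_\p$ gives the other inclusion.

(2) By (1) we have $\Ext^1(R/I_A,R/I_A)\cong\Hom(I_A,R/I_A)=0$, which yields closure under extensions.
The other properties are immediate.
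\end{proof}

\begin{lem}\label{loc}
If $\X$ is closed under extensions and tensor products, then so is the subcategory $\add\X_\p$ of $\mod R_\p$.
\end{lem}

\begin{proof}
The case of tensor products is clear.
After adding split sequences, an extension of two modules in $\add\X_\p$ becomes an element of $\Ext^1_R(Y,X)_\p$ with $X,Y\in\X$.
A unit multiple of this element, which has the same middle term, comes from $\Ext^1_R(Y,X)$.
\end{proof}

\begin{lem}\label{sat}
Let $\X$ be a weakly resolving subcategory containing all modules supported in a specialization-closed set $Z$.
If the kernel and cokernel of $f:M\to N$ are supported in $Z$, then $M\in\X$ if and only if $N\in\X$.
\end{lem}

\begin{proof}
This is clear when $f$ is injective.
In general, let $I$ be the annihilator of $\Ker f$.
By the Artin-Rees lemma, $I^nM\cap\Ker f=0$ for some $n$.
Then $I^nM$ embeds in both $M$ and $N$ with cokernels supported in $Z$.
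\end{proof}

\section{Cyclic summands of tensor powers}\label{sec3}

In this section $(R,\m,k)$ is local, and we look for $k$ in a subcategory closed under tensor products.
For a module $M\ne0$, let $\nu(M)$ be its minimal number of generators and $I(M)\subseteq\m$ the ideal of entries of a minimal presentation matrix.
The alternating tensor in the next proof and its annihilation by $I(M)$ are due to Celikbas, Iyengar, Piepmeyer and Wiegand, who also obtain the splitting for the cokernel of a column formed by a regular sequence \cite[2.2 and 2.8]{CIPW}.

\begin{lem}\label{split}
For $M\ne0$, the module $R/I(M)$ is a direct summand of $M^{\otimes\nu(M)}$.
\end{lem}

\begin{proof}
Put $I=I(M)$ and let $e_1,\dots,e_\nu$ be minimal generators of $M$.
The multilinear map $\tau(x_1,\dots,x_\nu)=\sum_\sigma\operatorname{sgn}(\sigma)x_{\sigma(1)}\otimes\cdots\otimes x_{\sigma(\nu)}$ is alternating.
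Put $z=\tau(e_1,\dots,e_\nu)$.
Substituting a relation $\sum r_je_j=0$ in the $i$-th place gives $r_iz=0$, so $Iz=0$.
Since $M/IM$ is free over $R/I$ on the $e_i$, the coefficient of $e_1\otimes\cdots\otimes e_\nu$ defines a map $M^{\otimes\nu}\to R/I$.
It sends $z$ to $1$.
\end{proof}

\begin{prop}\label{local}
Let $\Y\ne0$ be a subcategory of $\mod R$ closed under direct summands, extensions and tensor products, with $k\notin\Y$.
Then there is a proper ideal $J$ such that $R/J\in\Y$, $\Hom(J,R/J)=0$, and $M/JM$ is free over $R/J$ for all $M\in\Y$.
\end{prop}

\begin{proof}
By Lemma \ref{split} we can choose $J$ maximal among the proper ideals with $R/J\in\Y$.
For $0\ne M\in\Y$ we have $R/(J+I(M))\cong R/J\otimes R/I(M)\in\Y$.
Hence $I(M)\subseteq J$, and $M/JM$ is free over $R/J$.

Let $h:J\to R/J$ have image $J'/J$ with $J'\subseteq\m$.
Pushing $J\subseteq R$ out along $h$ gives an extension $E=(R/J\oplus R)/\{(h(x),-x)\mid x\in J\}$ of $R/J$ by itself.
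Then $E\otimes R/J\cong R/J'\oplus R/J$ is in $\Y$, so $J'=J$ and $h=0$.
Thus a nonzero $h:J\to R/J$ would be surjective and satisfy $\m h=0$.
This forces $J=\m$, which is excluded.
\end{proof}

The second assertion below should be compared with Theorem \ref{B}(1): no single module works for all $m$.

\begin{cor}
\begin{enumerate}[\rm(1)]
\item
If $R$ is Artinian, the only subcategories closed under direct summands, extensions and tensor products are $0$, $\add R$ and $\mod R$.
\item
If $M$ is nonfree, then $\Tor_1(M,M^{\otimes\nu(M)})\ne0$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If the subcategory contains $k$, it is $\mod R$.
Otherwise, if it is nonzero, the ideal in Proposition \ref{local} is zero.

(2) Let $N\ne0$ be the first syzygy of $M$.
Then $\Tor_1(M,R/I(M))\cong N/I(M)N\ne0$, and Lemma \ref{split} applies.
\end{proof}

\section{The classification}\label{sec4}

Now $R$ is arbitrary.
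The local-global principle for resolving subcategories \cite{DT} uses syzygies, which are not available when $R\notin\X$.
The following proposition takes its place.

\begin{prop}\label{gen}
Let $\X$ be a weakly resolving subcategory containing all modules supported in a closed set $Z$.
Suppose that some $E\in\X$ is nonzero and free at every prime outside $Z$.
Then $\X$ contains every module $M$ that is free at all primes outside $Z$.
\end{prop}

\begin{proof}
Put $U=\Spec R\setminus Z$.
The category $\coh U$ is the Serre quotient of $\mod R$ by the modules supported in $Z$ \cite{G}.
By Lemma \ref{sat}, the essential image $\Y$ of $\X$ in $\coh U$ is closed under direct summands, extensions and kernels of epimorphisms, and it suffices to show that $F=M|_U$ is in $\Y$.
For any module $N$ the map $\Hom(E,N)\otimes E\to N$ is surjective on $U$, so every coherent sheaf is a quotient of an object of $\Y$.
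If $N$ is locally free on $U$, then generators of $\Hom(N,E)$ define a map $N\to E^{\oplus n}$ which is locally split injective on $U$.
Hence for each $c\ge1$ there is an exact sequence
$$
0\to F\to Y^1\to\cdots\to Y^c\to N\to0
$$
in $\coh U$ with $Y^i\in\Y$ and $N$ locally free.
Its Yoneda class lies in $\Ext^c(N,F)\cong H^c(U,N^*\otimes F)$ (see \cite[Proposition 3.5]{H}), which vanishes for large $c$.

We prove by induction on $c$ that any such sequence with zero class, with $N$ not necessarily locally free, forces $F\in\Y$.
For $c=1$ the sequence splits.
Let $c>1$ and $N'=\Ker(Y^c\to N)$.
The class in $\Ext^{c-1}(N',F)$ of the truncated sequence is the restriction of some $\eta\in\Ext^{c-1}(Y^c,F)$.
Choose an epimorphism $g:Y\to Y^c$ with $Y\in\Y$ that kills $\eta$, and put $N''=g^{-1}(N')$.
The pullback of the truncated sequence along $N''\to N'$ has zero class.
Its new term $Y^{c-1}\times_{N'}N''$ is an extension of $Y^{c-1}$ by $\Ker g\in\Y$, so the induction hypothesis applies.
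\end{proof}

\begin{prop}\label{top}
Let $\X$ be weakly resolving and closed under tensor products.
Let $\p$ be a prime such that $R/\p\notin\X$ and $R/\q\in\X$ for all primes $\q\supsetneq\p$.
Then $\add\X_\p=\add(R_\p/J)$ for an ideal $J$ of $R_\p$ with $\Hom(J,R_\p/J)=0$.
\end{prop}

\begin{proof}
If $\X_\p=0$, take $J=R_\p$; so assume $\X_\p\ne0$.
All modules supported in $Z=V(\p)\setminus\{\p\}$ are in $\X$.
Suppose $\kappa(\p)\in\add\X_\p$.
Then there are maps $R/\p\xrightarrow{u}X\xrightarrow{v}R/\p$ with $X\in\X$ and $vu\ne0$.
The map $R/\p\oplus\Ker v\to X$ is injective with cokernel supported in $Z$, so $R/\p\in\X$, a contradiction.
Thus Lemma \ref{loc} and Proposition \ref{local} provide an ideal $J$ for $\add\X_\p$.
It remains to prove $JM=0$ for $M=X_\p$ with $X\in\X$.

Put $N=M/JM$, and choose $Y\in\X$ with $Y_\p=N\oplus N'$.
Choose $f:X\oplus Y\to Y$ whose localization is a unit multiple of
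$$
M\oplus N\oplus N'\to N\oplus N',\qquad(x,y,y')\mapsto(\overline x,y').
$$
Let $\p=(a_1,\dots,a_r)$ and $g=(f,a_1,\dots,a_r):X\oplus Y\oplus Y^{\oplus r}\to Y$.
The cokernel of $g$ is supported in $Z$, so $\Im g$ and $\Ker g$ are in $\X$.
Localizing gives an exact sequence $0\to K\to P\to Y_\p\to0$ in which $K/JK$ is free over $R_\p/J$.
Since $J$ vanishes at the associated primes of $R_\p/J$, so does $\Tor_1(Y_\p,R_\p/J)$.
The connecting map from this module to $K/JK$ is therefore zero, that is, $K\cap JP=JK$.
In particular the submodule $JM$ of the first summand of $P$ lies in $JK$.
By the definition of $g$, the projection $P\to M$ sends $K$ into $\p M$.
Hence $JM\subseteq\p JM$, and $JM=0$.
\end{proof}

Call $(\Phi,A)$ an \emph{admissible pair} if $\Phi$ is a specialization-closed subset of $\Spec R$ contained in $\s(R)$, and $A$ is a generization-closed subset of $\Ass R$ disjoint from $\Phi$.
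We can now prove the general classification.

\begin{thm}\label{class}
For every ring $R$ there is a bijection
$$
\left\{\text{Admissible pairs}\right\}
\xrightarrow{\ \F\ }
\left\{\begin{matrix}\text{Weakly resolving subcategories of $\mod R$}\\
\text{closed under tensor products}\end{matrix}\right\}.
$$
Its inverse sends $\X$ to $\Phi=\{\p\in\s(R)\mid R/\p\in\X\}$ and $A=\Ass\X\setminus\Phi$.
\end{thm}

\begin{proof}
Let $(\Phi,A)$ be admissible and $\X=\F(\Phi,A)$.
Clearly $R/\p\in\X$ for $\p\in\Phi$.
If $R/\p\in\X$ and $\p\notin\Phi$, then $(R/I_A)_\p=\kappa(\p)$.
Lemma \ref{basic}(1) gives $\p\in A$ and $R_\p=\kappa(\p)$, so $\p\notin\s(R)$.
The same lemma and $R/I_A\in\X$ give $\Ass\X\setminus\Phi=A$.
Thus the stated formulas recover the pair, and only surjectivity is left.

Let $\X$ be weakly resolving and closed under tensor products.
Let $Z$ be the set of primes $\p$ with $R/\q\in\X$ for all $\q\supseteq\p$, and put $A=\Ass\X\setminus Z$.
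Every module supported in $Z$ is in $\X$.
Let $\p$ be maximal among the primes outside $Z$, and take $J$ as in Proposition \ref{top}.
The members of $A$ contained in $\p$ correspond to the associated primes of $R_\p/J$, and $J$ vanishes at each of them.
As every prime outside $Z$ lies in such a $\p$, the set $A$ is a generization-closed subset of $\Ass R$.
Put $I=I_A$.
The quotients of $R_\p$ by $J$ and $I_\p$ have the same associated primes, and both ideals vanish at these primes.
So each ideal has zero image modulo the other, and $J=I_\p$.
This proves $\X\subseteq\F(Z,A)$.

Conversely, let $M\in\F(Z,A)$.
Since $A$ is finite, there is $E\in\X$ with $A\subseteq\Ass E$.
The modules $IM$ and $IE$ are supported in $Z$, so by Lemma \ref{sat} we may replace $M,E$ with $M/IM,E/IE$.
Then $\Supp E=\Spec R/I$, and the nonfree locus of $M\oplus E$ over $R/I$ is a closed subset of $Z$.
Proposition \ref{gen}, applied to $\X\cap\mod R/I$, gives $M\in\X$.
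Hence $\X=\F(Z,A)$.

Finally, $Z'=Z\setminus\s(R)$ consists of minimal primes at which $R$ is a field.
The pair $(Z\setminus Z',A\cup Z')$ is admissible.
It imposes no condition at the primes in $Z'$, and $I_{A\cup Z'}$ agrees with $I_A$ outside $Z$.
It therefore defines $\X$.
\end{proof}

\begin{thm}\label{main}
For every ring $R$, the maps $\V$ and $\V^{-1}$ are mutually inverse bijections
$$
\left\{\begin{matrix}\text{Resolving subcategories of $\mod R$}\\
\text{closed under tensor products}\end{matrix}\right\}
\rightleftarrows
\left\{\begin{matrix}\text{Specialization-closed subsets}\\
\text{of $\Spec R$ contained in $\s(R)$}\end{matrix}\right\}.
$$
All these subcategories are closed under transposes and under $\Hom$.
\end{thm}

\begin{proof}
If $R\in\F(\Phi,A)$ for an admissible pair, then $I_A$ vanishes outside $\Phi$, so $\F(\Phi,A)=\V^{-1}(\Phi)$.
Conversely, $\V^{-1}(\Phi)$ is resolving and closed under tensor products, transposes and $\Hom$, as one sees by localizing.
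For $\p\in\Phi\subseteq\s(R)$, the module $R/\p$ lies in $\V^{-1}(\Phi)$ and is nonfree at $\p$.
Hence $\V(\V^{-1}(\Phi))=\Phi$.
\end{proof}

\section{Periodic complexes}\label{sec5}

This section contains the construction behind Theorem \ref{B}; it does not depend on the previous ones.
Unadorned tensor products are over $\C$, and $(-)^\vee$ is the $\C$-dual.

\begin{dfn}
A \emph{periodic complex} $(Q,T)$ consists of a finite-dimensional local $\C$-algebra $Q$ and a nonzero $\Z/2$-graded free $Q$-module $T$ with an odd endomorphism $\partial$ such that $\partial^2=0$ and $\partial T\subseteq\m_QT$.
For $\mu\in\C^m$ we put
$$
T(\mu)=(T,\mu_1\partial)\otimes_Q\cdots\otimes_Q(T,\mu_m\partial),
$$
with the usual sign rule.
\end{dfn}

\begin{thm}\label{per}
For each nonzero $\mu\in\C^m$ there is a periodic complex $(Q,T)$ such that $T(\mu)$ is exact.
\end{thm}

We start from a generic complex over a ring $S$, and attach modules to $S$ so that all the homology cancels.
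A count of characters makes the dimensions match, and an expansion estimate shows that a general attaching map achieves the cancellation.

A zero coordinate of $\mu$ only replaces $T(\mu)$ with a direct sum of shifted copies, and changing the sign of a coordinate gives an isomorphic complex.
So we assume that all $\mu_i$ are nonzero, and that $\mu_i=\mu_j$ whenever $\mu_i^2=\mu_j^2$.

\begin{nota}
(1) Put $b=m^2$ and $\ell=2\cdot m!$.
The polynomial $\sum_{0\le i<\ell/2}(b-y)^{2i}$ is positive on the real line.
By P\'olya's theorem \cite[Theorem 56]{HLP}, its product with a high power of $1+y$ has all coefficients positive.
Fix such a product $\Theta\in\Z[y]$ of degree at least $\ell$.
Then
\begin{equation}\label{theta}
\Theta(b-\zeta)=0\quad\text{whenever $\zeta^\ell=1$ and $\zeta\ne\pm1$.}
\end{equation}
Fix an even integer $p>\deg\Theta$.

(2) Let $J$ be the disjoint union of $p$ copies $J_1,\dots,J_p$ of $\{1,\dots,m\}$, called blocks.
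Repeat $\mu$ on each block, and rescale so that $\sum_{i\in J}|\mu_i|^2=1$.
Grade $\C^2$ by making its first basis vector even and its second odd, and let $\gamma$ interchange them.
On the graded tensor power $\Delta=(\C^2)^{\otimes J}$, the copies $\gamma_i$ of $\gamma$ are anticommuting self-adjoint involutions.

(3) Let $E=\C^m\otimes\C^2\otimes\C^{n'}$, regarded as even, and $n=\dim E=2mn'$.
Only $n'$ will vary, and implied constants are independent of it.
Put $V=E^{\otimes J}\otimes\Delta$, with its standard Hermitian form, and
$$
\xi_a(\phi)=\sum_{i\in J_a}\mu_i\,\phi_i\otimes\gamma_i\in\End V\qquad(1\le a\le p,\ \phi\in\End E),
$$
where $\phi_i$ is $\phi$ acting on the $i$-th factor.
The $\xi_a$ add up to a linear map $\xi$ from $U=(\End E)^{\oplus p}$ to $\End V$.
For $P\subseteq V$, let $UP$ and $U^\dag P$ be the sums of the images of $P$ under the operators $\xi(u)$ and under their adjoints $\xi(u)^\dag$, respectively.
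Write $\Pi_P$ for the orthogonal projection onto $P$.

(4) A permutation $\sigma$ of $J$ preserving each block acts on $E^{\otimes J}$, with $\sigma\phi_j=\phi_{\sigma j}\sigma$.
Let $G$ be the compact group of the operators $g=\sigma\otimes w$, with $w$ unitary, for which there is a scalar $\chi(g)$ satisfying
\begin{equation}\label{G}
\mu_j\,w\gamma_jw^{-1}=\chi(g)\,\mu_{\sigma j}\gamma_{\sigma j}\quad\text{for all }j\in J.
\end{equation}
Then $g\xi(u)g^{-1}=\chi(g)\xi(u)$, and $\chi$ is a character of $G$.
For an irreducible representation $\alpha$ of $G$, let $V[\alpha]$ be the isotypic component.
Each $\xi(u)$ maps $V[\alpha]$ to $V[\alpha\chi]$, and its adjoint maps $V[\alpha\chi]$ to $V[\alpha]$.
\end{nota}

\begin{lem}\label{chi}
One has $\chi^\ell=1$.
If $\chi(g)=-1$, then $g$ has trace zero on $V$.
\end{lem}

\begin{proof}
Squaring \eqref{G} gives $\mu_j^2=\chi(g)^2\mu_{\sigma j}^2$, and $\sigma^{m!}=1$; this proves the first assertion.
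If $\chi(g)=-1$, then $\mu_{\sigma j}=\mu_j$.
So $w$ anticommutes with the invertible operator $\sum_j\gamma_j$, and $\tr w=0$.
\end{proof}

The next lemma derives expansion of subspaces from a spectral gap, in the manner of Lubotzky and Zelmanov \cite{LZ}.

\begin{lem}\label{exp}
There is $\delta>0$ with the following property.
Given $\ep>0$, for all large $n$, all $\alpha$ and all subrepresentations $0\ne P\subseteq V[\alpha]$, both $UP$ and $U^\dag P$ have dimension at least
$$
(1+\delta(1-x)-\ep)\dim P,\qquad\text{where }x=\dim P/\dim V[\alpha].
$$
\end{lem}

\begin{proof}
Give $\End V$ the Hilbert-Schmidt norm, and let $e_{rs}$ be the matrix units of $E$.
Consider the operator
$$
\Psi(X)=\frac1n\sum_{a,r,s}\xi_a(e_{rs})X\xi_a(e_{rs})^\dag
$$
on $\End V$.
We have $\Psi=\sum\mu_i\overline{\mu_j}\,C_{ij}\otimes L_{ij}$, summed over the pairs $(i,j)$ lying in a common block, where
$$
C_{ij}(X)=\frac1n\sum_{r,s}(e_{rs})_iX(e_{sr})_j,\qquad L_{ij}(w)=\gamma_iw\gamma_j.
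$$
Write $\equiv$ for equality up to an operator of norm $O(1/n)$.
For $i\ne j$, the operator $nC_{ij}(1)$ is a transposition, so $\Psi(1)\equiv1\equiv\Psi^\dag(1)$.

In $\End(E^{\otimes J})=E^{\otimes J}\otimes(E^\vee)^{\otimes J}$, the map $C_{ij}$ acts only on the $i$-th factor $E$ and the $j$-th factor $E^\vee$, where it is the orthogonal projection of $\End E$ onto the scalars.
Thus $C_{ij}$ and $C_{i'j'}$ commute if $i\ne i'$ and $j\ne j'$.
If exactly one of $i=i'$, $j=j'$ holds, then $C_{ij}C_{i'j'}C_{ij}=n^{-2}C_{ij}$, so their product has norm $1/n$.
For a set $\pi$ of pairs, let $C_\pi$ be the product, in a fixed order, of the $C_{ij}$ with $(i,j)\in\pi$ and the $1-C_{ij}$ with $(i,j)\notin\pi$.
Up to $\equiv$, the $C_\pi$ are mutually orthogonal projections with sum $1$, they vanish unless $\pi$ is the graph of a partial bijection, and
$$
\Psi\equiv\sum_\pi C_\pi\otimes\Psi_\pi,\qquad\Psi_\pi=\sum_{(i,j)\in\pi}\mu_i\overline{\mu_j}L_{ij},
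$$
the sum being over these graphs.
If $\pi=\{(\sigma j,j)\mid j\in J\}$ for a permutation $\sigma$, then $C_\pi$ is, up to $\equiv$, the projection onto $\C\sigma$.

The $L_{ij}$ with $(i,j)\in\pi$ are commuting self-adjoint involutions.
So $\Psi_\pi$ is normal, with eigenvalues $\sum\pm\mu_i\overline{\mu_j}$.
By the Cauchy-Schwarz inequality these have modulus at most $1$.
Equality holds exactly when $\pi$ comes from a permutation $\sigma$ and the signs $\eta_j$ satisfy $\eta_j\mu_j=\zeta\mu_{\sigma j}$ for a constant $\zeta$.
The corresponding joint eigenspace is $\{w\mid w\gamma_j=\eta_j\gamma_{\sigma j}w\text{ for all }j\}$.
As $|J|$ is even, the Clifford algebra on $J$ is a full matrix algebra, and its representations on $\Delta$ by the $\gamma_j$ and by the $\eta_j\gamma_{\sigma j}$ are unitarily equivalent.
Hence this eigenspace is spanned by unitaries $w$, and these satisfy \eqref{G}.
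Conversely, every element of $G$ arises in this way.

Choose $0<\delta<1$ such that all the other eigenvalues of all the $\Psi_\pi$ have squared modulus at most $1-\delta$; it does not depend on $n$.
Let $\Pi$ be the orthogonal projection of $\End V$ onto the span of $G$.
Since the lines $\C\sigma$ are orthogonal up to $O(1/n)$, we obtain
$$
\|\Psi(X)\|^2,\ \|\Psi^\dag(X)\|^2\le(1-\delta+O(1/n))\|X\|^2+\delta\|\Pi X\|^2.
$$
Take $X=\Pi_P$.
The span of $G$ contains $\Pi_{V[\alpha]}$, and $\tr(gX)=x\tr(g\Pi_{V[\alpha]})$ for $g\in G$.
Hence $\Pi X=x\Pi_{V[\alpha]}$ and $\|\Pi X\|^2=x\dim P$.
The positive operator $\Psi(X)$ has image $UP$ and trace $(1+O(1/n))\dim P$.
Therefore
$$
\dim UP\ge\frac{(\tr\Psi(X))^2}{\|\Psi(X)\|^2}\ge\frac{1-O(1/n)}{1-\delta(1-x)+O(1/n)}\dim P,
$$
which gives the assertion for $UP$.
For $U^\dag P$ use $\Psi^\dag$.
\end{proof}

Next we introduce the ring $S$ and the modules to be attached to it.

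\begin{nota}
(1) Let $S=(\C\ltimes(\End E)^\vee)^{\otimes p}$.
This is a graded algebra with quadratic relations, with $S_1=U^\vee$ and top component $S_p$.
The generic matrix $x_a\in\End E\otimes S_1$ of the $a$-th factor has square zero.
Let $T_S$ be the tensor product over $S$ of the $p$ complexes $(E\otimes\C^2\otimes S,\ x_a\otimes\gamma)$.
For an $S$-module $W$, reordering the factors gives
$$
T_S(\mu)\otimes_SW\cong(V\otimes W,d),\qquad d=\sum_u\xi(u)\otimes u^\vee,
$$
where $u$ and $u^\vee$ run over dual bases of $U$ and $S_1$.
Let $H(W)$ be its homology.
The group $G$ acts on $H(W)$ through $V$.

(2) Put $U_0=\End(\C^m)\otimes\gamma\otimes1\subseteq\End E$, a subspace of dimension $b$.
For $0\le j<p$, let $B_j=(\C\ltimes U_0^\vee)^{\otimes j}$ be the quotient of $S$ formed from its first $j$ factors, and let $A_j=B_j^\vee$.
For a polynomial $f=\sum_{j<p}f_jy^j$ with nonnegative integer coefficients, put $A[f]=\bigoplus A_j^{\oplus f_j}$ and $B[f]=\bigoplus B_j^{\oplus f_j}$.
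The \emph{twist} of such a module by a tuple $h=(h_1,\dots,h_p)$ of unitary operators on $E$ is obtained by using $h_aU_0h_a^{-1}$ in the $a$-th factor.

(3) A \emph{source} is a finite direct sum of twists of the $A_j$.
A \emph{target} is a finite direct sum of twists of the $B_j$ and copies of $S$; it is \emph{short} if no copy of $S$ is used.
Sources and short targets are killed by $S_p$.
For a source $A$, let $A^-$ be the sum of the lowest components of its summands.
For a target $B$, let $B^+$ be the sum of the highest ones.
The pair $(A,B)$ is \emph{balanced} if $H(B)\cong H(A)\otimes\chi$ as representations of $G$.
\end{nota}

\begin{lem}\label{hom}
\begin{enumerate}[\rm(1)]
\item
For a source $A$, the space $H(A)$ is the kernel of $d$ on $V\otimes A^-$.
For a target $B$, the space $H(B)$ is $V\otimes B^+$ modulo boundaries.
\item
The pair $(A[\Theta],B[\Theta])$ and its twists are balanced.
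\item
There is a balanced pair $(A',B')$ in which $B'$ is the direct sum of $S$ and a short target.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider one block, with its space $V_a=E^{\otimes m}\otimes(\C^2)^{\otimes m}$.
Let $\phi$ run over the basis of $U_0$ given by the matrix units of $\C^m$.
Each of $\sum\xi_a(\phi)^\dag\xi_a(\phi)$ and $\sum\xi_a(\phi)\xi_a(\phi)^\dag$ is the scalar $m\sum|\mu_i|^2$ plus terms of norm $|\mu_i\mu_j|$, one for each $i\ne j$ in the block.
As $\sum_{i\ne j}|\mu_i\mu_j|\le(m-1)\sum|\mu_i|^2$, both operators are invertible.
So $V_a\to V_a\otimes U_0^\vee$ is injective and $V_a\otimes U_0\to V_a$ is surjective.
The same then holds for the conjugates of $U_0$ and for $\End E$.
Now apply the K\"unneth formula.

(2) By (1), the complex $V\otimes B_j$, graded by the degree in $B_j$, is exact except in degree $j$.
It becomes equivariant when its term of degree $j-i$ is tensored with $\chi^i$.
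Arguing likewise for $S$ and $A_j$, we get the characters
\begin{gather*}
\ch H(B_j)=(b-\chi)^j\ch V,\qquad\ch H(S)=(n^2-\chi)^p\ch V,\\
\ch H(A_j)=(b-\chi^{-1})^j\ch V,
\end{gather*}
and the same for twists.
By \eqref{theta} and Lemma \ref{chi}, both $\Theta(b-\chi)\ch V$ and $\chi\Theta(b-\chi^{-1})\ch V$ vanish where $\chi\ne1$.
They agree where $\chi=1$.

(3) Choose $f\in\Z[y]$ of degree less than $\ell$ with $f(b-s)\equiv(n^2-s)^p$ modulo $s^\ell-1$.
For a large integer $e$ the coefficients of $e\Theta-f$ are positive.
Take $A'=A[e\Theta]$ and $B'=S\oplus B[e\Theta-f]$.
\end{proof}

Choose Hermitian inner products on $A^-$ and $B^+$, and identify $H(B)$ with the orthogonal complement of the boundaries in $V\otimes B^+$.
Let $\rho_A,\rho_B\in\End V$ be the partial traces, over $A^-$ and $B^+$, of the orthogonal projections onto $H(A)$ and $H(B)$.
The trace of a product of two orthogonal projections is at least the dimension of the intersection of their images, and at most the rank of the product.
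Hence for a subspace $P$ of $V$ we have
\begin{equation}\label{tr}
\begin{aligned}
\dim(H(A)\cap(P\otimes A^-))&\le\tr(\rho_A\Pi_P),\\
\dim\Im(P\otimes B^+\to H(B))&\ge\tr(\rho_B\Pi_P).
\end{aligned}
\end{equation}
Both are equalities when $P$ is an isotypic component, since the projections then commute.

\begin{lem}\label{flat}
Given $\ep>0$, for all large $n$ there are a balanced pair $(A,B)$ and a number $c>0$ such that $B$ is short, $\C=A_0=B_0$ occurs in both $A$ and $B$, and all eigenvalues of $\rho_A$ and $\rho_B$ lie between $(1-\ep)c$ and $(1+\ep)c$.
\end{lem}

\begin{proof}
Let $\rho$ be $\rho_{A[\Theta]}$ or $\rho_{B[\Theta]}$, for inner products independent of $n$.
The unital algebra generated by the $\phi_i\otimes\gamma_i$ with $\phi\in U_0$ is closed under adjoints, so the projection onto the kernel of a matrix over it is again a matrix over it.
Thus $\rho$ is a linear combination, independent of $n$, of monomials in these generators.
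Such a monomial has the form $X\otimes w$, where $X$ acts as the identity on all the factors $\C^{n'}$.
If $w$ is not a scalar, some index $i$ occurs an odd number of times, and then $\tr X=0$ because $\tr\gamma=0$.

Let $\overline X$ be the Haar average of $hXh^{-1}$ over the tuples $h$ of unitaries, where $h_a$ acts on each factor in $J_a$.
By Schur-Weyl duality, $\overline X$ is a linear combination of the block-preserving permutations $\sigma$, and $\tr(\sigma^{-1}\overline X)=\tr(\sigma^{-1}X)$.
For $\sigma\ne1$, both $n^{-|J|}\tr(\sigma^{-1}X)$ and $n^{-|J|}\tr\sigma$ are $O(1/n)$.
Solving for the coefficients shows that $\overline X$ differs from the scalar $n^{-|J|}\tr X$ by an operator of norm $O(1/n)$.
So the average of $h\rho h^{-1}$ is within $O(1/n)$ of the scalar $\tr\rho/\dim V=\Theta(b-1)>0$.

Twisting by $h$ replaces $\rho$ with $h\rho h^{-1}$, and $\rho$ is additive on orthogonal direct sums.
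Approximate the two Haar averages by averages over one finite list of tuples $h$, and let $A$ and $B$ be the sums of the corresponding twists of $A[\Theta]$ and $B[\Theta]$.
\end{proof}

Let $A$ be a source and $B$ a target.
An element $z\in U\otimes\Hom(A^-,B^+)$ defines, through $\xi$, a map
$$
\theta_z:H(A)\subseteq V\otimes A^-\to V\otimes B^+\to H(B).
$$
Let $\LL(A,B)$ be the vector space of these maps.
For direct sums it consists of all block matrices with entries in the corresponding spaces.
Since $g\theta_z=\chi(g)\theta_zg$, the map $\theta_z$ induces maps from $H_\alpha(A):=\Hom_G(\alpha,H(A))$ to $H_\alpha(B):=\Hom_G(\alpha\chi,H(B))$.
These form a space $\LL_\alpha(A,B)$.

\begin{prop}\label{stable}
For small $\ep$ and large $n$, the pair in Lemma \ref{flat} has the following property.
For all $r\ge1$, all $\alpha$ and all subspaces $0\ne N\subsetneq H_\alpha(A^{\oplus r})$, one has $\dim\LL_\alpha(A^{\oplus r},B^{\oplus r})N>\dim N$.
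\end{prop}

\begin{proof}
Take $\ep<1/2$ with $(1-\ep)(1+\delta/3-\ep)>1+\ep$, and take $n$ as in Lemmas \ref{exp} and \ref{flat}.
The conclusion of Lemma \ref{flat} passes to multiples, so we may assume $r=1$.
We regard $N$ as a subrepresentation of $H(A)[\alpha]$, which multiplies both dimensions by $\dim\alpha$.
Put $e=\dim H(A)[\alpha]=\dim H(B)[\alpha\chi]$.

Let $P$ be the smallest subspace of $V$ with $N\subseteq P\otimes A^-$.
It is a nonzero subrepresentation of $V[\alpha]$, and $N'=\LL(A,B)N$ is the image of $UP\otimes B^+$ in $H(B)$.
Let $P^\perp$ and $P'$ be the orthogonal complements of $P$ in $V[\alpha]$ and of $UP$ in $V[\alpha\chi]$.
Then $U^\dag P'\subseteq P^\perp$.
If $P'=0$, then $\dim N'=e>\dim N$; so let $P'\ne0$.
Put $v=\dim V[\alpha]$ and $v'=\dim V[\alpha\chi]$.

If $\dim P\le2v/3$, then Lemma \ref{exp} and \eqref{tr} give
$$
\dim N\le(1+\ep)c\dim P<(1-\ep)c\dim UP\le\dim N'.
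$$
If $\dim P'\le2v'/3$, they give
$$
\dim N\le e-(1-\ep)c\dim P^\perp<e-(1+\ep)c\dim P'\le\dim N'.
$$
If neither holds, then $v'/3>\dim UP\ge\frac12\dim P>v/3$ and $v/3>\dim P^\perp\ge\frac12\dim P'>v'/3$, which is impossible.
\end{proof}

We need the following theorem on noncommutative rank; see \cite[Theorem 1.4, (3)$\Leftrightarrow$(5)]{GGOW} and the references there.
\emph{Let $\LL\subseteq\Hom(H,H')$ be a linear space of maps between complex vector spaces of the same finite dimension.
If $\dim\LL N\ge\dim N$ for all subspaces $N\subseteq H$, then for some $r\ge1$ there is an invertible $r\times r$ block matrix with entries in $\LL$.}
It cannot be applied directly to our problem, because to obtain a ring we must use $S$ only once.
The strict inequality above lets us get around this by the standard device of linearizing with Schur complements.

\begin{prop}\label{iso}
For large $n$ there are a source $A''$, a short target $B''$ and an element $z$ such that $\theta_z:H(A'')\to H(S\oplus B'')$ is bijective.
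\end{prop}

\begin{proof}
Take $(A,B)$ as in Proposition \ref{stable} and $(A',B')$ as in Lemma \ref{hom}(3).
Only finitely many $\alpha$ occur.
By the theorem just quoted, after replacing $(A,B)$ with a multiple we may assume that each $\LL_\alpha(A,B)$ contains an isomorphism.
Fix $\alpha$ and such an isomorphism $\theta$.
By Proposition \ref{stable}, no nonzero proper subspace of $H_\alpha(A)$ is invariant under $\theta^{-1}\LL_\alpha(A,B)$.
Burnside's theorem shows that the products
\begin{equation}\label{prod}
\theta^{-1}L_1\theta^{-1}\cdots L_e\theta^{-1}\qquad(e\ge0,\ L_i\in\LL_\alpha(A,B))
\end{equation}
span $\Hom(H_\alpha(B),H_\alpha(A))$.

Consider all maps $Y\Lambda^{-1}Z:H_\alpha(A')\to H_\alpha(B')$, where $r\ge1$,
$$
Y\in\LL_\alpha(A^{\oplus r},B'),\quad\Lambda\in\LL_\alpha(A^{\oplus r},B^{\oplus r}),\quad Z\in\LL_\alpha(A',B^{\oplus r}),
$$
and $\Lambda$ is invertible.
Taking block diagonal sums of the $\Lambda$ shows that these maps form a vector space.
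The product \eqref{prod} is the upper right entry of the inverse of the matrix with $\theta$ on the diagonal and $-L_1,\dots,-L_e$ just above it.
So our vector space contains $Y\psi Z$ for all $Y\in\LL_\alpha(A,B')$, $Z\in\LL_\alpha(A',B)$ and all linear maps $\psi:H_\alpha(B)\to H_\alpha(A)$.

By the proof of Lemma \ref{hom}(1), we have $UV=V$, and the $\xi(u)$ have no common kernel.
As $\C$ occurs in both $A$ and $B$ and $H(\C)=V$, the images of the maps $Y$ span $H_\alpha(B')$, and the maps $Z$ have no common kernel.
Hence every linear map $H_\alpha(A')\to H_\alpha(B')$ has the form $Y\Lambda^{-1}Z$.
Since $(A',B')$ is balanced, we can choose an isomorphism of this form.
Then
$$
\begin{pmatrix}0&Y\\Z&\Lambda\end{pmatrix}\in\LL_\alpha(A'\oplus A^{\oplus r},B'\oplus B^{\oplus r})
$$
is invertible.
Adding copies of $\theta$, we may take the same $r$ for all $\alpha$.
For each $\alpha$, the elements $z$ inducing an isomorphism form a nonempty Zariski open set.
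Any $z$ in the intersection of these sets is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{per}]
Take $A'',B'',z$ as in Proposition \ref{iso}, and put $B=S\oplus B''$.
Let $x\in S_1=U^\vee$ act on $W=B\oplus A''$ by
$$
x(v,a)=(xv+z(x)(a^-),\ xa),
$$
where $a^-$ is the component of $a$ in $(A'')^-$.
Since $S_1B^+=0$ and $(xa)^-=0$, a product of two such operators acts as it does on the direct sum.
So $W$ is an $S$-module, and there is an exact sequence $0\to B\to W\to A''\to0$.
Its connecting map $H(A'')\to H(B)$ is $\theta_z$.
Hence $H(W)=0$.

The submodule $W'=S_p\oplus B''\oplus A''$ of $W$ is killed by $S_p$.
Therefore $I=\{(s,-s)\mid s\in S_p\}$ is an ideal of the trivial extension $S\ltimes W'$.
The local $S$-algebra $Q=(S\ltimes W')/I$ is isomorphic to $S+W'=W$ as an $S$-module.
Thus $T=T_S\otimes_SQ$ is a periodic complex, and $T(\mu)$ has homology $H(W)=0$.
\end{proof}

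\section{Tor-independent tensor powers}\label{sec6}

We now pass from periodic complexes to modules.
The first step is to handle all $\mu$ at once.

\begin{prop}\label{all}
For each $m$ there is a periodic complex $(Q,T)$, with $Q$ Gorenstein, such that $T(\mu)$ is exact for all nonzero $\mu\in\C^j$ and all $1\le j\le m$.
\end{prop}

\begin{proof}
It suffices to treat $j=m$, as we may append zeros to $\mu$.
For a periodic complex, exactness of $T(\mu)$ means that its differential has rank half the dimension, the largest possible value.
This is a Zariski open condition on $\mu$.
By Theorem \ref{per} these open sets cover $\C^m\setminus\{0\}$, and so finitely many of them do.
For two periodic complexes we have $(T\otimes_\C T')(\mu)\cong T(\mu)\otimes_\C T'(\mu)$, which is exact as soon as one factor is.
Hence a finite tensor product gives a complex $(Q,T)$ with $T(\mu)$ exact for all $\mu\ne0$.

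Write $(-)^*=\Hom_Q(-,Q)$.
Replacing $(Q,T)$ with $(Q\otimes_\C Q,T\otimes_\C T^*)$, we may assume that $T(\mu)^*$ is exact as well.
Then $T(\mu)\otimes_QQ^\vee\cong(T(\mu)^*)^\vee$ is exact.
It remains to extend scalars to the Gorenstein ring $Q\ltimes Q^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $(Q,T)$ as in Proposition \ref{all}, and let $\iota$ act on $T$ by $1$ on the even part and by $-1$ on the odd part.
Put $R=Q[t]/(t^2)$, an Artinian Gorenstein local ring.
Let $D=\partial+t\iota$, acting on $P=T\otimes_QR$.
Then $D^2=0$.
If $D(x+ty)=0$ with $x,y\in T$, then $x=\partial\iota y$, and so $x+ty=D(\iota y)$.
Hence
$$
F=(\cdots\xrightarrow{D}P\xrightarrow{D}P\to0)
$$
is an infinite minimal free resolution of the cokernel $M$ of $D$, and $M$ is nonfree.

(1) For $\lambda\in\C$, let $F_\lambda$ be the $\Z/2$-graded complex with $P$ in both degrees, whose differential is $D$ on the odd part and $\lambda D$ on the even part.
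We claim that $F_{\lambda_1}\otimes_R\cdots\otimes_RF_{\lambda_j}$ is exact for all nonzero $(\lambda_1,\dots,\lambda_j)\in\C^j$ with $j\le m$.
The complex $F_\lambda$ with $\lambda=0$ is an extension of two free modules with zero differential, so tensoring with it preserves exactness.
We may thus assume $\lambda_i=\mu_i^2\ne0$ for all $i$.
Let $K$ be the periodic complex over $\C[t]/(t^2)$ of rank one in each degree, with both maps $t$.
Then $F_{\lambda_i}$ is isomorphic to $T\otimes_\C K$ with its differential multiplied by $\mu_i$.
So the tensor product is $T(\mu)\otimes_\C K(\mu)$, and the claim follows.

The shift by two degrees on each factor makes the graded $\C$-dual $Y$ of $F^{\otimes j}$ a finitely generated free module over a polynomial ring $\C[y_1,\dots,y_j]$, with linear differential.
Its specialization at $y_i=\lambda_i$ is the dual of the complex in the claim.
By Nakayama's lemma, applied to one element $y_i-\lambda_i$ at a time, the homology of $Y$ vanishes at every maximal ideal other than the origin.
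It is therefore finite-dimensional, and $F^{\otimes j}$ has bounded homology for $j\le m$.

Suppose inductively that $F^{\otimes j}$ resolves $M^{\otimes j}$, where $j<m$.
Then $\Tor_i(M,M^{\otimes j})=H_i(F^{\otimes(j+1)})$ vanishes for large $i$.
As $F$ has period one, it vanishes for all $i>0$.
So $F^{\otimes(j+1)}$ resolves $M^{\otimes(j+1)}$, and (1) follows.

(2) We show by induction on $j\le m$ that the derived tensor product of any $X_1,\dots,X_j\in\res M$ is concentrated in degree zero.
This holds when all $X_i=M$, and we replace the factors one at a time.
At each step the derived product of the other factors is a module $N$ by induction, and the modules $X$ with $\Tor_{>0}(X,N)=0$ form a resolving subcategory containing $M$.

The Betti numbers of each module in $\res M$ are bounded.
Hence those of $X_1\otimes\cdots\otimes X_m$ grow at most polynomially, and the modules with this property form a resolving subcategory.
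If it contained the residue field, then $R$ would be a complete intersection by Gulliksen's theorem \cite{Gu}.
Complete intersections are Tor-persistent \cite{AB} (see \cite[Section 1]{AINS}), so this would contradict (1).
\end{proof}

\section{Examples}\label{sec7}

We finish by illustrating Theorem \ref{class}, and by checking that Theorem \ref{A} needs all three remaining closure conditions.
Here $k$ is a field.

\begin{ex}
(1) For $R=k[[x,y]]/(xy)$ we have $\Ass R=\{(x),(y)\}$ and $\s(R)=\{\m\}$, so there are eight admissible pairs.
Those with $\Phi=\emptyset$ give $0$, $\add R/(x)$, $\add R/(y)$ and $\add R$.
The others give the four nonzero Serre subcategories.

(2) The ring $R=k[[x,y]]/(x^2,xy)$ is not Cohen-Macaulay, and has $\Ass R=\{(x),\m\}$ and $\s(R)=\{\m\}$.
Its five admissible pairs give $0$, $\add R/(x)$, $\add R$, the modules of finite length, and $\mod R$.
\end{ex}

\begin{ex}
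Each of the following subcategories contains $R$, is closed under tensor products, and is not of the form $\V^{-1}(\Phi)$.

(1) Over $R=k[x]/(x^2)$, the modules of even length, namely the $R^{\oplus a}\oplus k^{\oplus2b}$, are closed under extensions and kernels of epimorphisms, but not under direct summands.

(2) Over $R=k[x,y]/(x,y)^2$, the subcategory $\add(R\oplus k)$ consists of the submodules of free modules.
It is closed under direct summands and kernels, but does not contain the extension $R/(x)$ of $k$ by $k$.

(3) Over $R=k[[x,y]]$, the direct sums of a free module and a module of finite length are closed under direct summands, and under extensions since $\Ext^1(k,R)=0$.
The kernel of $R\to k$ is not among them.
\end{ex}

\end{document}
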